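\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\mug}{\widehat{\mu}}
\newcommand{\Apq}{A^{p,q}_\omega}
\renewcommand{\phi}{\varphi}

\begin{document}

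\title[A short proof of the duality theorem for mixed norm spaces]
{A short proof of the duality theorem for mixed norm spaces with a
one-sided doubling weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dual space, Mixed norm space, Doubling weight, Fractional
derivative, Riesz means}

\begin{abstract}
Let $0<p,q<\infty$ and let $\omega$ be a radial weight whose tail
$\widehat\omega(r)=\int_r^1\omega(s)\,ds$ satisfies
$\widehat\omega(r)\le C\widehat\omega(\frac{1+r}{2})$. Moreno and Pel\'aez
identified the dual of the mixed norm space $A^{p,q}_\omega$ by means of
decomposition norms and coefficient multipliers of spaces of blocks. We give
a short proof of their theorem, in the full range of parameters, which does
not split functions into blocks and is the same for all $p$. It rests on one
estimate for the integral means of the fractional derivative induced by a
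weight. Beyond elementary facts, we use only the Hardy--Littlewood maximal
theorem and the classical description of the dual of $H^p$.
\end{abstract}

\maketitle

\section{Introduction and basic notation}

We write $\Hol$ for the set of functions
$f(z)=\sum_{n=0}^\infty\widehat f(n)z^n$ analytic in the unit disc $\D$,
and we put $\T=\partial\D$ and $f_r(z)=f(rz)$. For $0<p<\infty$, the
integral means
$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta
\right)^{\frac1p},\quad 0\le r<1,
$$
are non-decreasing in $r$, and their supremum is the quasi-norm of the Hardy
space $H^p$. By a radial weight we mean a non-negative $\om\in L^1([0,1))$
whose tail $\omg(r)=\int_r^1\om(s)\,ds$ is positive for all $0\le r<1$. Its
moments are $\om_x=\int_0^1s^x\om(s)\,ds$. For $0<p,q<\infty$, the mixed
norm space $\Apq$ is formed by those $f\in\Hol$ for which
$$
\nm{f}_{\Apq}^q=\int_0^1M_p^q(r,f)\,r\om(r)\,dr<\infty .
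$$
The class $\DD$ of one-sided doubling weights is defined by the existence of
a constant $C=C(\om)$ with
$$
\omg(r)\le C\,\omg\left(\frac{1+r}2\right),\quad 0\le r<1.
$$
It contains the standard weights $\nu_\alpha(r)=(\alpha+1)(1-r^2)^\alpha$,
$\alpha>-1$, and also weights whose tail decays more slowly than every power
of $1-r$.

The dual space $(\Apq)^\ast$ has long been known for standard weights, see
\cite{AJ}. For $\om\in\DD$, the Bergman spaces ($p=q$) were treated by
Per\"al\"a and R\"atty\"a \cite{PeRa} when $p<1$, and by Pel\'aez and
R\"atty\"a \cite{PR21} when $p\ge1$. Moreno and Pel\'aez \cite{MP} then
settled the problem for all $0<p,q<\infty$. The aim of this note is to give
a simpler proof of their result.

To state it, we associate with a quasi-normed space $X\subset\Hol$ the
spaces $X(q,\om)$, $0<q\le\infty$, of those $g\in\Hol$ for which the
corresponding quantity
$$
\nm{g}_{X(q,\om)}=\left(\int_0^1\nm{g_r}_X^q\,\om(r)\,dr\right)^{\frac1q},
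\qquad
\nm{g}_{X(\infty,\om)}=\sup_{0<r<1}\nm{g_r}_X\,\omg(r)
$$
is finite. As usual, $\BMOA$ stands for the $H^1$ functions whose boundary
values have bounded mean oscillation, and $\B$ for the Bloch space, normed
by $|g(0)|+\sup_{z\in\D}(1-|z|^2)|g'(z)|$. The exponent $p$ determines a
space $Y_p$ and a sequence $\{c_n\}$,
$$
Y_p=\begin{cases}
H^{p'}, & 1<p<\infty,\\
\BMOA, & p=1,\\
\B, & 0<p<1,
\end{cases}
\qquad\quad
c_n=\begin{cases}
1, & 1\le p<\infty,\\
\bigl(\nu_{\frac1p-2}\bigr)_{2n+1}, & 0<p<1,
\end{cases}
$$
where $p'=\frac p{p-1}$.

\begin{theorem}[{\cite[Theorem~1.1]{MP}}]\label{th:main}
Let $\om\in\DD$ and $0<p,q<\infty$, and set
\begin{enumerate}
\item[\rm(a)] $q'=\frac q{q-1}$ and $\mu=\om$, if $1<q<\infty$;
\item[\rm(b)] $q'=\infty$ and $\mu=\om\,\omg^{\frac1q}$, if $0<q\le1$.
\end{enumerate}
Then $(\Apq)^\ast\simeq Y_p(q',\om)$ under the pairing
\begin{equation}\label{eq:pairing}
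\langle f,g\rangle=\lim_{\rho\to1^-}\sum_{n=0}^\infty
\widehat f(n)\overline{\widehat g(n)}\,c_n\,\mu_{2n+1}\,\rho^n .
\end{equation}
That is, each $g\in Y_p(q',\om)$ defines a bounded functional
$L=\langle\cdot,g\rangle$ on $\Apq$, each $L\in(\Apq)^\ast$ arises in this
way from exactly one $g$, and $\nm{L}\asymp\nm{g}_{Y_p(q',\om)}$.
\end{theorem}

The three choices of $Y_p$, combined with (a) and (b), are the six
assertions (i.a)--(iii.b) of \cite[Theorem~1.1]{MP}. Indeed, the space
$A^{p',q'}_\om$ appearing there is $H^{p'}(q',\om)$, by definition if
$q'=\infty$ and by Lemma~\ref{le:weights}(i) below otherwise.

The proof in \cite{MP} develops the method of \cite{PR21}. It uses
Pavlovi\'c's polynomials adapted to a lacunary sequence and his theorem on
multipliers of the resulting spaces of blocks \cite{Pav}, a decomposition
norm theorem for $X(q,\om)$ \cite[Theorem~25]{PR21}, and two-sided estimates
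for the action of the moments on each block. The ranges $p>1$, $p=1$ and
$p<1$ are handled separately, the last one through an auxiliary Banach
space. More recently, Li and Wang \cite{LW} obtained a new proof of the
boundedness of the weighted Bergman projection, and hence of the case
$p=q>1$, from non-homogeneous Calder\'on--Zygmund theory and pointwise
kernel estimates (see also \cite{PRWW}). We know of no proof of the whole
theorem other than that in \cite{MP}.

None of these tools is needed here. We replace them by one inequality for
the fractional derivative
$$
D^\mu f(z)=\sum_{n=0}^\infty\frac{\widehat f(n)}{\mu_{2n+1}}\,z^n .
$$

\begin{proposition}\label{pr:means}
Let $\mu\in\DD$ and $0<p<\infty$. Then there exists $C=C(\mu,p)>0$ such
that, for every polynomial $f$,
$$
M_p(r,D^\mu f)\le C\,\frac{\nm{f}_{H^p}}{\mug(r)},\quad 0<r<1.
$$
\end{proposition}

Theorem~\ref{th:main} follows by testing. A functional $L$ determines the
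Taylor coefficients of $g$, and $\nm{g_r}_{Y_p}$ is comparable to the
supremum of $|L(D^\mu\phi_r)|$ over the polynomials $\phi$ in the unit ball
of $H^p$. Proposition~\ref{pr:means} controls the integral means of these
test functions. If $q\le1$ we test $L$ on one of them, and if $q>1$ on a
finite sum of them.

Pel\'aez and de la Rosa \cite[Section~3]{PdR} proved
Proposition~\ref{pr:means} for those $\mu\in\DD$ that also satisfy a reverse
doubling condition. They add up estimates for dyadic blocks. For $p\ge1$
this produces the factor $1+\int_0^r\frac{ds}{(1-s)\mug(s)}$, and reverse
doubling is what bounds it by a multiple of $1/\mug(r)$. Our main
observation is that this hypothesis can be dropped if the multiplier
$r^n/\mu_{2n+1}$ is estimated in one piece: its higher derivatives are
controlled by a first derivative, which can be integrated exactly.

The other ideas have precedents. The multiplier criterion in
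Lemma~\ref{le:multiplier} is classical. It combines the representation of a
multiplier by Riesz means, for which see Trebels \cite{Tr}, with a maximal
inequality of a type going back to Zygmund \cite{Zy}, see also \cite{We}. We
include its short proof. A representation by Fej\'er means is used, block by
block, in \cite[Theorem~26]{PR21} and \cite[Proposition~3.2]{MP}, and the
radii in Lemma~\ref{le:weights}(ii) are of the kind that defines those
blocks. Our last step is a discrete form of Schur's test for the kernel
$1/\omg(rs)$, which is applied in the proof of \cite[Theorem~1.3]{MP} to the
maximal Bergman projection.

Section~\ref{sec:background} collects the background material, and
Section~\ref{sec:proof} contains the proofs of Proposition~\ref{pr:means}
and Theorem~\ref{th:main}.

Throughout, $a\lesssim b$ means that $a\le Cb$, where $C$ may depend on $p$,
$q$, the weight and the order of a derivative, but on nothing else. We write
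$a\asymp b$ when $a\lesssim b\lesssim a$, and $t_+=\max\{t,0\}$.

\section{Background}\label{sec:background}

\subsection{Radial weights}

Given a radial weight $\om$, fix radii $0=r_0<r_1<r_2<\cdots$ with
$\omg(r_j)=2^{-j}\omg(0)$. They tend to $1$ because $\omg$ is positive. The
following well-known facts are all that we need about weights.

\begin{lemma}\label{le:weights}
Let $\om$ be a radial weight and let $u:[0,1)\to[0,\infty)$ be
non-decreasing. Then, with constants depending only on $\om$,
\begin{enumerate}
\item[\rm(i)] $\int_0^1u(r)\om(r)\,dr\asymp\int_0^1u(r)\,r\om(r)\,dr$;
\item[\rm(ii)] $\int_0^1u(r)\om(r)\,dr\asymp\sum_{j=1}^\infty2^{-j}u(r_j)$;
\item[\rm(iii)] if $\om\in\DD$, then $\om_x\lesssim\om_{2x+1}$ for all $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from
$\int_0^{1/2}u\om\le u(\frac12)\omg(0)\le
\frac{\omg(0)}{\omg(1/2)}\int_{1/2}^1u\om$. For (ii), sum over $j\ge1$ the
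inequalities
$$
\int_{r_{j-1}}^{r_j}u\om\le2^{-j}\omg(0)\,u(r_j)\le2\int_{r_j}^{r_{j+1}}u\om .
$$
If $\om\in\DD$, then $\omg(s)\lesssim\omg(\sqrt s)$, since
$\sqrt s\le\frac{1+s}2$. So Fubini's theorem and (i) give
\[
\om_x=\int_0^1\omg\bigl(t^{\frac1x}\bigr)\,dt
\lesssim\int_0^1\omg\bigl(t^{\frac1{2x}}\bigr)\,dt
=\om_{2x}\lesssim\om_{2x+1}.\qedhere
\]
\end{proof}

\subsection{Dual spaces of Hardy spaces}

The next theorem is due to M.~Riesz for $p>1$ \cite[Chapter~7]{Du}, to
Fefferman for $p=1$ \cite[Theorem~7.1]{Gi}, and to Duren, Romberg and
Shields \cite{DRS} for $p<1$, where we use the formulation of Zhu
\cite[Theorem~B]{Zhu}. It does not involve $\om$, and it is also quoted
without proof in \cite{MP}.

\begin{lettertheorem}\label{th:hardy}
Let $0<p<\infty$. Then $(H^p)^\ast\simeq Y_p$, with equivalence of norms,
under the pairing
$$
(f,g)_p=\lim_{\rho\to1^-}\sum_{n=0}^\infty
\widehat f(n)\overline{\widehat g(n)}\,c_n\,\rho^n .
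$$
\end{lettertheorem}

Let $\PP$ be the set of polynomials $\phi$ with $\nm{\phi}_{H^p}\le1$. Since
the polynomials are dense in $H^p$, we may and do give $Y_p$ the equivalent
norm
\begin{equation}\label{eq:norm}
\nm{g}_{Y_p}=\sup_{\phi\in\PP}|(\phi,g)_p| .
\end{equation}
Then $|(f,g)_p|\le\nm{f}_{H^p}\nm{g}_{Y_p}$. Moreover, $\nm{g_r}_{Y_p}$ is a
non-decreasing function of $r$ for each $g\in\Hol$, because
$(\phi,g_{\rho r})_p=(\phi_\rho,g_r)_p$ and $\phi_\rho\in\PP$ whenever
$\phi\in\PP$ and $0\le\rho<1$.

\subsection{A multiplier criterion}

\begin{letterlemma}\label{le:multiplier}
Let $0<p<\infty$ and let $N$ be the least integer greater than $4/p$. Let
$m\in C^\infty([0,\infty))$ satisfy $\lim_{x\to\infty}x^km^{(k)}(x)=0$ for
$0\le k\le N$. Then, for every polynomial $f$,
$$
\Bigl\|\sum_{n}m(n)\widehat f(n)z^n\Bigr\|_{H^p}
\le C(p)\,\nm{f}_{H^p}\int_0^\infty x^N|m^{(N+1)}(x)|\,dx .
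$$
\end{letterlemma}

\begin{proof}
We may assume that the integral is finite. Repeated integration by parts
gives
$m(n)=\frac{(-1)^{N+1}}{N!}\int_0^\infty(x-n)_+^N\,m^{(N+1)}(x)\,dx$. In
terms of the Riesz means
$R_xf(z)=\sum_n\left(1-\frac nx\right)_+^N\widehat f(n)z^n$, this yields
$$
\Bigl|\sum_nm(n)\widehat f(n)\xi^n\Bigr|
\le\sup_{x>0}|R_xf(\xi)|\int_0^\infty x^N|m^{(N+1)}(x)|\,dx,\quad\xi\in\T .
$$
So it suffices to bound $\sup_{x>0}|R_xf|$ in $L^p(\T)$.

Fourier inversion for the function $t_+^Ne^{-t}$ shows that
$t_+^N=\frac{N!}{2\pi}\int_\R e^{t(1+iy)}(1+iy)^{-N-1}\,dy$ for all
$t\in\R$. Taking $t=1-\frac nx$, we get
$$
R_xf(\xi)=\frac{N!}{2\pi}\int_\R f\bigl(\xi e^{-(1+iy)/x}\bigr)\,
\frac{e^{1+iy}}{(1+iy)^{N+1}}\,dy .
$$
Let $U$ be the Poisson integral of $|f|^{p/2}$, so that $|f|^{p/2}\le U$ in
$\D$ by subharmonicity, and let $U^\ast(\xi)=\sup_{0<\rho<1}U(\rho\xi)$. The
function $v(\zeta)=U(\xi e^{-\zeta/x})$ is non-negative and harmonic in the
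half-plane $\operatorname{Re}\zeta>0$, where Harnack's inequality gives
$v(1+iy)\le(1+|y|)^2v(1)$. Since $v(1)\le U^\ast(\xi)$ and $N>4/p$,
$$
|R_xf(\xi)|\lesssim U^\ast(\xi)^{\frac2p}
\int_\R\frac{(1+|y|)^{4/p}}{|1+iy|^{N+1}}\,dy\lesssim U^\ast(\xi)^{\frac2p}.
$$
Finally, $\int_\T(U^\ast)^2\lesssim\int_\T|f|^p$ by the Hardy--Littlewood
maximal theorem in $L^2(\T)$ \cite[Chapter~1]{Du}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Proof of Proposition~\ref{pr:means}}

Write $r=e^{-t}$, $t>0$, and put
$$
E(x)=e^{-tx},\qquad W(x)=\mu_{2x+1},\qquad m(x)=\frac{E(x)}{W(x)},
\qquad x\ge0 .
$$
Then $D^\mu f(rz)=\sum_nm(n)\widehat f(n)z^n$, and we shall apply
Lemma~\ref{le:multiplier} to $m$. All the constants below are independent of
$r$ and of $x>0$. By Lemma~\ref{le:weights}(iii),
$$
r^{\frac x2}\mug(r)\le\mu_{\frac x2}\lesssim\mu_{x+1}\le\mu_x
\lesssim\mu_{2x+1},
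$$
and therefore
\begin{equation}\label{eq:size}
\frac1{W(x)}\lesssim\frac1{W(x/2)},\qquad
m(x)\lesssim\frac{e^{-tx/2}}{\mug(r)} .
\end{equation}

Both $V=E$ and $V=W$ have the form $V(x)=\int e^{-\tau x}\,d\sigma(\tau)$,
with $\sigma$ a finite positive measure on $(0,\infty)$; for $W$, substitute
$s^2=e^{-\tau}$ in the definition of the moments. Since
$(\tau x)^ke^{-\tau x}\le C(k)e^{-\tau x/2}$, differentiation under the
integral sign gives
\begin{equation}\label{eq:laplace}
x^k|V^{(k)}(x)|\lesssim V(x/2),\qquad
x^k|V^{(k+1)}(x)|\lesssim|V'(x/2)|,\qquad k\ge0 .
\end{equation}
By induction, $m^{(k)}$ is a linear combination, with coefficients depending
only on $k$, of the products
$$
\frac{E^{(k_0)}}{W}\cdot\frac{W^{(k_1)}}{W}\cdots\frac{W^{(k_l)}}{W},
\qquad k_0+\dots+k_l=k,\quad 0\le l\le k .
$$
Apply the first inequality in \eqref{eq:size} to each denominator and the
first inequality in \eqref{eq:laplace} to each numerator. The result is
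$x^k|m^{(k)}(x)|\lesssim m(x/2)$, which tends to $0$ as $x\to\infty$. So $m$
satisfies the hypothesis of Lemma~\ref{le:multiplier}.

For $k=N+1$, each product has a numerator with $k_i\ge1$. For one such
numerator use the second inequality in \eqref{eq:laplace} instead, and treat
all the other factors as before. We obtain
$$
x^N|m^{(N+1)}(x)|\lesssim
\left(\frac{|E'|}{W}+\frac{E\,|W'|}{W^2}\right)\left(\frac x2\right)
=(2tm+m')\left(\frac x2\right),
$$
where the identity holds because $E'=-tE$ and $W'\le0$. Now
$\int_0^\infty m'(x)\,dx=-m(0)<0$, so \eqref{eq:size} yields
$$
\int_0^\infty x^N|m^{(N+1)}(x)|\,dx\lesssim t\int_0^\infty m(x)\,dx
\lesssim\frac1{\mug(r)} ,
$$
and the proposition follows from Lemma~\ref{le:multiplier}.\qed

\subsection{Proof of Theorem~\ref{th:main}. Boundedness of the pairing}
\label{sec:easy}

From now on $\om$, $\mu$ and $q'$ are as in Theorem~\ref{th:main}. By
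Lemma~\ref{le:weights}(i), we may work on $\Apq$ with the equivalent
quasi-norm given by $\nm{f}^q=\int_0^1M_p^q(r,f)\om(r)\,dr$. Let $f\in\Apq$
and $g\in Y_p(q',\om)$. We claim that
\begin{equation}\label{eq:holder}
\int_0^1M_p(r,f)\nm{g_r}_{Y_p}\,\mu(r)\,dr\le\nm{f}\nm{g}_{Y_p(q',\om)} .
\end{equation}
For $q>1$ this is H\"older's inequality. For $q\le1$, the monotonicity of
the means gives $M_p(r,f)\omg(r)^{1/q}\le\nm{f}$, so the left-hand side is
at most
$$
\nm{g}_{Y_p(\infty,\om)}\int_0^1M_p^q(r,f)
\left(M_p(r,f)\omg(r)^{\frac1q}\right)^{1-q}\om(r)\,dr
\le\nm{g}_{Y_p(\infty,\om)}\nm{f}.
$$
Next, integrating term by term,
$$
\sum_{n=0}^\infty\widehat f(n)\overline{\widehat g(n)}\,c_n\mu_{2n+1}\rho^n
=\int_0^1(f_{\rho r},g_r)_p\,r\mu(r)\,dr,\quad0<\rho<1 .
$$
Here $|(f_{\rho r},g_r)_p|\le M_p(r,f)\nm{g_r}_{Y_p}$, and
$(f_{\rho r},g_r)_p\to(f_r,g_r)_p$ as $\rho\to1^-$. By \eqref{eq:holder} and
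dominated convergence, the limit \eqref{eq:pairing} exists and
$|\langle f,g\rangle|\le\nm{f}\nm{g}_{Y_p(q',\om)}$.

\subsection{Proof of Theorem~\ref{th:main}. Representation of the functionals}

Let $L\in(\Apq)^\ast$. Evaluation on monomials shows that the only possible
$g$ is the one given by
$$
\overline{\widehat g(n)}\,c_n\,\mu_{2n+1}=L(z^n),\quad n\ge0 .
$$
The sequence $\{L(z^n)\}$ is bounded. Also
$\liminf_n(c_n\mu_{2n+1})^{1/n}\ge1$, because every radial weight $\eta$
satisfies $\eta_{2n+1}\ge s^{2n+1}\widehat\eta(s)$ for all $0<s<1$. Hence
$g\in\Hol$. If $f\in\Apq$, then $\nm{f-f_\rho}\to0$ as $\rho\to1^-$ by
dominated convergence, and the Taylor series of $f_\rho$ converges uniformly
on $\D$. Therefore
$$
L(f)=\lim_{\rho\to1^-}\sum_{n=0}^\infty\widehat f(n)\rho^nL(z^n)
=\langle f,g\rangle .
$$
In view of Subsection~\ref{sec:easy}, it only remains to prove that
\begin{equation}\label{eq:goal}
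\nm{g}_{Y_p(q',\om)}\lesssim\nm{L}.
\end{equation}

By the definition of $g$,
\begin{equation}\label{eq:test}
(\phi,g_r)_p=L(D^\mu\phi_r),\quad\phi\in\PP,\quad0<r<1 .
\end{equation}
Further, $\mu\in\DD$, since $\mu=\om$ in case (a) and
$\mug=\frac q{q+1}\omg^{1+\frac1q}$ in case (b). So
Proposition~\ref{pr:means} shows that, for $\phi\in\PP$ and $0<r,s<1$,
\begin{equation}\label{eq:testsize}
M_p(s,D^\mu\phi_r)=M_p(rs,D^\mu\phi)\lesssim\frac1{\mug(rs)}
\le\min\left\{\frac1{\mug(r)},\frac1{\mug(s)}\right\}.
\end{equation}

\medskip\noindent\textbf{Case (a): $1<q<\infty$.}
By \eqref{eq:norm} and \eqref{eq:test}, for each $j\ge1$ there is
$\phi_j\in\PP$ such that $F_j=D^\mu\bigl((\phi_j)_{r_j}\bigr)$ satisfies
$L(F_j)\ge\frac12\nm{g_{r_j}}_{Y_p}$. By \eqref{eq:testsize},
$M_p(r_k,F_j)\lesssim2^{\min\{j,k\}}$ for all $j,k\ge1$. Take a finitely
supported sequence $a=\{a_j\}_{j\ge1}$ of non-negative numbers, and set
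$$
F=\sum_ja_j2^{-\frac j{q'}}F_j,\qquad\kappa=\min\{1,p\},\qquad
\delta=\min\left\{\frac1q,\frac1{q'}\right\}.
$$
Since $M_p^\kappa(r,\cdot)$ is subadditive and
$\min\{j,k\}-\frac j{q'}-\frac kq\le-\delta|j-k|$,
$$
\left(2^{-\frac kq}M_p(r_k,F)\right)^\kappa
\lesssim\sum_j2^{-\kappa\delta|j-k|}a_j^\kappa,\quad k\ge1 .
$$
Convolution with a summable sequence is bounded on $\ell^{q/\kappa}$, so
Lemma~\ref{le:weights}(ii) gives
$\nm{F}^q\asymp\sum_{k\ge1}2^{-k}M_p^q(r_k,F)\lesssim\nm{a}_{\ell^q}^q$.
Consequently,
$$
\sum_ja_j2^{-\frac j{q'}}\nm{g_{r_j}}_{Y_p}\le2L(F)
\lesssim\nm{L}\nm{a}_{\ell^q}.
$$
Taking the supremum over $\nm{a}_{\ell^q}\le1$, we get
$\sum_{j\ge1}2^{-j}\nm{g_{r_j}}_{Y_p}^{q'}\lesssim\nm{L}^{q'}$. By
Lemma~\ref{le:weights}(ii), this is \eqref{eq:goal}.

\medskip\noindent\textbf{Case (b): $0<q\le1$.}
Now $\mug^q\asymp\omg^{q+1}$, and \eqref{eq:testsize} gives
$$
\nm{D^\mu\phi_r}^q\lesssim\int_0^r\frac{\om(s)}{\omg(s)^{q+1}}\,ds
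+\frac1{\omg(r)^{q+1}}\int_r^1\om(s)\,ds\lesssim\frac1{\omg(r)^q},
\quad\phi\in\PP,\quad 0<r<1 .
$$
By \eqref{eq:norm} and \eqref{eq:test},
$\nm{g_r}_{Y_p}\,\omg(r)\lesssim\nm{L}$ for all $0<r<1$. This is
\eqref{eq:goal}, and the theorem is proved.\qed

\end{document}
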